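\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{cons}[equation]{Construction}
\newtheorem{rec}[equation]{Recollection}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\thick}{\mathrm{thick}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
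\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}[1]{\mathbb{E}_{#1}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Unipotence and torsion primes in equivariant stable homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact Lie group and let $R$ be an $\e{\infty}$-ring. Mathew, Naumann and Noel gave sufficient conditions for homotopy fixed points to embed $R$-modules with $G$-action fully faithfully into $R^{BG}$-modules, a property they call \emph{unipotence}. We give a necessary and sufficient condition. For connected $G$ and complex-orientable $R$, it says that $R$ is $K(1)$-acyclic at the torsion primes of $\pi_1(G)$ and $K(2)$-acyclic at the torsion primes of $H^*(G;\Z)$. The same criterion holds for real $K$-theory, topological modular forms, and spin and symplectic bordism.

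For an arbitrary $\e{\infty}$-ring we find exactly one further obstruction, the ring spectrum $R\otimes_{R^{BG}}R^{tG}$. As applications, we prove the converse of the structure theorem for modules over equivariant $K$-theory, and we give a symmetric monoidal $\infty$-category which is generated by its unit but is not unipotent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Eilenberg--Moore theorem}
Let $G$ be a compact Lie group and let $R$ be an $\e{\infty}$-ring. For a space $X$, write $R^X$ for the $\e{\infty}$-ring of $R$-valued cochains on $X$. The fibration $G\to EG\to BG$ induces a map
\begin{equation}\label{eq:EM}
R\otimes_{R^{BG}}R\longrightarrow R^G .
\end{equation}
If $R$ is discrete and $G$ is connected, this map is an equivalence by the theorem of Eilenberg and Moore; see \cite{Dwy74}. For other rings it need not be, even when $G$ is connected.

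Mathew, Naumann and Noel \cite{MNN17} interpret \eqref{eq:EM} in terms of the $\infty$-category
\[ \C_G(R)=\Fun(BG,\Mod(R)) \]
of $R$-modules with $G$-action. They call $\C_G(R)$ \emph{unipotent} if the homotopy fixed point functor $\C_G(R)\to\Mod(R^{BG})$ is fully faithful, and \emph{weakly unipotent} if the unit generates $\C_G(R)$ as a localizing subcategory. By \cite[Th.~7.29]{MNN17}, unipotence holds precisely when \eqref{eq:EM} is an equivalence. It then yields a symmetric monoidal equivalence between $\C_G(R)$ and the $\infty$-category of $R$-complete $R^{BG}$-modules. Their structure theorems give two sources of such equivalences.

\begin{thm}[{\cite[Th.~7.35, Th.~8.13]{MNN17}}]\label{thm:MNN}
For a compact connected Lie group $G$, the $\infty$-category $\C_G(R)$ is unipotent in each of the following cases.
\begin{enumerate}
\item The ring $H^*(BG;\pi_0R)$ is isomorphic to $H^*(BG;\Z)\otimes\pi_0R$ and is polynomial over $\pi_0R$, and the Atiyah--Hirzebruch spectral sequence for $R^*(BG)$ degenerates.
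\item $R=KU$ and $\pi_1(G)$ is torsion-free.
\end{enumerate}
\end{thm}

When $\pi_0R=\Z$, the first case excludes every group with torsion in its cohomology. The second case shows that such torsion is not always an obstruction. On the other hand, $\C_{SO(3)}(KU)$ is not unipotent \cite[Ex.~7.38]{MNN17}. The purpose of this paper is to find the exact condition.

\subsection{Admissible pairs}
The answer compares the torsion of $G$ with the chromatic height of $R$, one prime at a time. We assume throughout that $R\neq0$.

\begin{definition}\label{def:adm}
The pair $(G,R)$ is \emph{admissible} if one of the following holds.
\begin{enumerate}
\item $G$ is connected and, for every prime $p$:
\begin{itemize}
\item if $\pi_1(G)$ has $p$-torsion, then $K(1)\otimes R=0$ at $p$;
\item if $H^*(G;\Z)$ has $p$-torsion, then $K(2)\otimes R=0$ at $p$.
\end{itemize}
\item $G$ is disconnected, and there is a prime $p$ such that $\pi_0(G)$ is a $p$-group and $p$ is nilpotent in $\pi_0R$.
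\end{enumerate}
\end{definition}

\begin{thm}\label{thm:A}
Let $G$ be a compact Lie group and let $R$ be a complex-orientable $\e{\infty}$-ring. Then $\C_G(R)$ is unipotent if and only if $(G,R)$ is admissible. The same holds whenever $R$ is virtually orientable in the sense of Definition~\ref{def:virt}.
\end{thm}

No finiteness or evenness assumption on $\pi_*R$ is needed. The class of virtually orientable rings includes $ko$, $\tmf$, $MSp$ and all their $\e{\infty}$-algebras, so we obtain the following.

\begin{cor}\label{cor:list}
For the rings $R$ below, $\C_G(R)$ is unipotent if and only if $G$ is connected and satisfies the stated condition.
\begin{enumerate}
\item For $ku$, $ko$, $KU$ and $KO$: the group $\pi_1(G)$ is torsion-free.
\item For $MU$, $MSU$, $MSp$, $\tmf$ and $TMF$: the ring $H^*(G;\Z)$ is torsion-free.
\item For $MSO$: the ring $H^*(G;\Z)$ has no odd torsion.
\item For $MSpin$: the group $\pi_1(G)$ is torsion-free and $H^*(G;\Z)$ has no odd torsion.
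\end{enumerate}
\end{cor}

For instance, an action of $E_8$ on a $ko$-module is determined by its homotopy fixed points, while there is a nonzero $MU$-module with $G_2$-action whose homotopy fixed points vanish (see Proposition~\ref{prop:obstruction}). We also show that the hypotheses of the genuine equivariant structure theorems for $KU_G$ and $KO_G$ in \cite{MNN17} are necessary (Corollary~\ref{cor:genuine}).

\subsection{Arbitrary coefficients}
Without any orientability there is one more obstruction. Let $R^{tG}$ be the Tate construction of the trivial action, which is an $\e{\infty}$-algebra over $R^{BG}$. The following is our main theorem.

\begin{thm}\label{thm:B}
Let $G$ be any compact Lie group and let $R$ be any nonzero $\e{\infty}$-ring. Then $\C_G(R)$ is unipotent if and only if $(G,R)$ is admissible and
\[ R\otimes_{R^{BG}}R^{tG}=0 . \]
\end{thm}

We refer to this vanishing as the \emph{Tate condition}. It passes to closed subgroups, and it holds for all $G$ when $R$ is virtually orientable. It is less explicit than admissibility: for a general $R$, we do not know whether it can be tested on the circle alone (Question~\ref{q:circle}).

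The Tate condition can fail. Let $E_n$ be Morava $E$-theory for the Honda formal group of height $n\geq1$ over $\F_{p^n}$, and let $\mathbb{G}_n$ be the extended Morava stabilizer group.

\begin{thm}\label{thm:C}
Let $G$ be a compact Lie group.
\begin{enumerate}
\item If $\C_G(R)$ is weakly unipotent, then $(G,R)$ is admissible. The converse holds if $R$ is $MU$-nilpotent, for example if $R$ is $E_n$-local.
\item Suppose $G\neq1$ and $R=E_n^{h\Gamma}$ for a closed subgroup $\Gamma\leq\mathbb{G}_n$. Then $\C_G(R)$ is unipotent if and only if $(G,R)$ is admissible and $\Gamma$ is finite.
\end{enumerate}
\end{thm}

In particular, $\Fun(BU(1),\Mod(L_{K(1)}S^0))$ is weakly unipotent and not unipotent. Whether any symmetric monoidal $\infty$-category has this property was left open in \cite[Rem.~7.8]{MNN17}.

\subsection{Methods and earlier work}
The unit of $\C_G(R)$ is usually not compact, so unipotence does not obviously interact well with base change or with the nilpotence theorem. We get around this by embedding $G$ in a unitary group $U$ and replacing the unit by the compact object $\Sigma^\infty_+U$. Localizing away from this object gives a ring spectrum $A_G$, and for complex-orientable $R$ unipotence amounts to $R\otimes A_G=0$. The nilpotence theorem \cite{DHS88,HS98} reduces this to Morava $K$-theories. A theorem of Hahn \cite{Hah16} then shows that only the lowest height at which $A_G$ is nontrivial matters. For connected $G$ this height is $1$ or $2$, if it exists. Theorem~\ref{thm:MNN} is an input to this computation, for $R=MU_{(p)}$ and $R=KU$.

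The rational case goes back to Greenlees and Shipley \cite{GS11} and was extended to finite loop spaces by Heard \cite{Hea20}. Jeanneret and Osse \cite{JO99} studied the Eilenberg--Moore spectral sequence in $K$-theory. For $\pi$-finite spaces, the $K(n)$- and $T(n)$-local problems are treated in \cite{Bau08,HL13,BCSY24}. There the obstruction lies in $\pi_{n+1}$, and our use of maps $G\to K(\Z,n+1)$ is analogous. Such maps also underlie the twisted Morava $K$-theories of Sati and Westerland \cite{SW15}. Non-nilpotence phenomena in the Pontryagin rings $K(n)_*G$ of groups with torsion were found by Rao \cite{Rao93} and Yagita \cite{Yag93}, and we claim no novelty for the facts about these rings used below.

The closest recent work is that of Linskens, Meier and Neugebauer \cite[\S6]{LMN26}, who study unipotence for tori. They prove it for the Borel theories of Wood-type rings, including $ko$, $\tmf_{(p)}$ and higher real $K$-theories, and disprove it for the sphere. Our definition of virtual orientability combines the Wood-type condition of \cite{Car24,LMN26} with the orientation orders of Bhattacharya and Chatham \cite{BC22}.

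\subsection*{Notation}
We work with $\infty$-categories, write $\otimes$ for the smash product, and write $\Hom$ for mapping spectra. Modules over an $\e{1}$-ring are left modules. A module with no specified action carries the trivial one. The thick and localizing subcategories generated by an object $Y$ are $\thick(Y)$ and $\Loc(Y)$.

The prime $p$ is suppressed from the notation $K(n)$. We set $K(0)=H\Q$ and $K(\infty)=H\F_p$, and we fix an $\e{1}$-structure on each $K(n)$ \cite{Ang08}. A spectrum is \emph{$MU$-nilpotent} if it lies in the thick $\otimes$-ideal generated by $MU$.

\section{An obstruction ring}

In this section, we express unipotence over complex-orientable rings as the vanishing of a smash product. Since we will specialize to Morava $K$-theories, we allow $\e{1}$-rings as coefficients.

\subsection{Unipotence over $\e{1}$-rings}
For an $\e{1}$-ring $k$, let $\C_G(k)=\Fun(BG,\Mod(k))$. This is the $\infty$-category of modules over $k[G]=k\otimes\Sigma^\infty_+G$, and $k[G]$ is a compact generator.

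\begin{definition}\label{def:unip}
We say that $G$ is \emph{$k$-unipotent} if $k[G]\in\thick(k)$ in $\C_G(k)$. We say that $G$ is \emph{weakly $k$-unipotent} if $k[G]\in\Loc(k)$.
\end{definition}

Both properties ascend along maps of $\e{1}$-rings, by base change. For an $\e{\infty}$-ring $R$, they agree with unipotence and weak unipotence of $\C_G(R)$. This is immediate for the weak notion. For the other, Atiyah duality identifies $R[G]$ with $\Sigma^{\dim G}R^G$, where $R^G$ is the coinduced algebra, and one applies \cite[Prop.~7.13, Cor.~7.19]{MNN17}.

\subsection{Stiefel manifolds}
Let $W$ be a faithful unitary representation of $G$ of dimension $m$. Let $X_W\in\Fun(BG,\Sp)$ be the suspension spectrum, with a disjoint basepoint, of the space of orthonormal bases of $W$. Thus $X_W\simeq\Sigma^\infty_+U(m)$, with $G$ acting by left translation. As $U(m)$ is a closed free $G$-manifold, $X_W$ is built from finitely many free cells and is compact.

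The next lemma is a variant of the geometric argument in \cite[\S7.4]{MNN17}.

\begin{lemma}\label{lem:stiefel}
Let $P$ be a $k$-module with $P\otimes S^W\simeq\Sigma^{2m}P$ in $\C_G(k)$. Then $P\otimes X_W\in\thick(P)$.
\end{lemma}

\begin{proof}
Let $V_j$ be the $G$-space of orthonormal $j$-frames in $W$. The map $V_{j+1}\to V_j$ is the sphere bundle of an equivariant vector bundle $\xi_j$ with $\xi_j\oplus\mathbb{C}^j\cong V_j\times W$. Hence we have cofiber sequences
\[ \Sigma^\infty_+V_{j+1}\longrightarrow\Sigma^\infty_+V_j\longrightarrow\Sigma^{-2j}S^W\otimes\Sigma^\infty_+V_j \]
in $\Fun(BG,\Sp)$. After tensoring with $P$, the third term is a shift of the second. So $P\otimes\Sigma^\infty_+V_{j+1}$ lies in $\thick(P\otimes\Sigma^\infty_+V_j)$. Since $V_0$ is a point and $\Sigma^\infty_+V_m=X_W$, the lemma follows by induction.
\end{proof}

\subsection{The ring spectrum $A_G$}

\begin{cons}\label{cons:A}
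Fix $W$ as above. Finite localization away from the compact object $X_W$ gives a cofiber sequence
\[ N\longrightarrow\Sigma^\infty_+G\longrightarrow L \]
in $\Fun(BG,\Sp)$, with $N\in\Loc(X_W)$ and $\Hom(X_W,L)=0$. We define $A_G=\End(L)$, an $\e{1}$-ring. Since $\Hom(N,L)=0$, we have $A_G\simeq\Hom(\Sigma^\infty_+G,L)$, which is the underlying spectrum of $L$.
\end{cons}

The ring $A_G$ depends on $W$, but the following result holds for every choice.

\begin{prop}\label{prop:obstruction}
Let $k$ be an $\e{1}$-ring whose unit extends to a map of spectra $MU\to k$. Then the following are equivalent.
\begin{enumerate}
\item $G$ is $k$-unipotent.
\item $G$ is weakly $k$-unipotent.
\item $k\otimes A_G=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is clear.

$(2)\Rightarrow(3)$. Put $M=k\otimes L\in\C_G(k)$. Compactness of $X_W$ gives
\[ \Hom(X_W,M)\simeq k\otimes\Hom(X_W,L)=0 .\]
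The left side is the underlying spectrum of the coinduction of $M$ from $G$ to $U(m)$. This coinduction therefore vanishes, and so do its $U(m)$-homotopy fixed points, which are $M^{hG}$. Thus $M$ is right orthogonal to $k$ in $\C_G(k)$. By (2) it is right orthogonal to $k[G]$, so its underlying spectrum $k\otimes A_G$ is zero.

$(3)\Rightarrow(1)$. If $k\otimes L=0$, then $k[G]\simeq k\otimes N$ lies in $\Loc(k\otimes X_W)$. Both $k[G]$ and $k\otimes X_W$ are compact, so $k[G]\in\thick(k\otimes X_W)$ by \cite[Lem.~2.2]{Nee92}. The Thom class of $W$ gives a map $S^W\to\Sigma^{2m}MU\to\Sigma^{2m}k$ in $\Fun(BG,\Sp)$. Its $k$-linear extension $k\otimes S^W\to\Sigma^{2m}k$ is an equivalence. By Lemma~\ref{lem:stiefel}, $k\otimes X_W\in\thick(k)$.
\end{proof}

We use the nilpotence theorem in two forms. A ring spectrum $B$ is zero if $MU\otimes B=0$ \cite[Th.~1]{DHS88}. It is also zero if $K(n)\otimes B=0$ for all $p$ and all $0\leq n\leq\infty$ \cite[Th.~3]{HS98}.

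\begin{cor}\label{cor:fields}
For an $\e{\infty}$-ring $R$, the following are equivalent.
\begin{enumerate}
\item $R\otimes A_G=0$.
\item $G$ is $(R\otimes MU)$-unipotent.
\item $G$ is $K(n)$-unipotent for all $p$ and all $0\leq n\leq\infty$ with $K(n)\otimes R\neq0$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply the two forms of the nilpotence theorem to $B=R\otimes A_G$. By the K\"unneth formula, $K(n)\otimes B=0$ if and only if $K(n)\otimes R=0$ or $K(n)\otimes A_G=0$. Now use Proposition~\ref{prop:obstruction} with $k=R\otimes MU$ and $k=K(n)$.
\end{proof}

\section{Morava $K$-theory and torsion primes}

Our next goal is to show that the conditions of Corollary~\ref{cor:fields} are equivalent to admissibility.

\subsection{Pontryagin rings}
We begin with a necessary condition.

\begin{lemma}\label{lem:nilpotent}
If $G$ is $K(n)$-unipotent, then the augmentation ideal $I$ of the Pontryagin ring $K(n)_*G$ is nilpotent.
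\end{lemma}

\begin{proof}
The objects $M\in\C_G(K(n))$ for which some power of $I$ annihilates $\pi_*M$ form a thick subcategory. It contains $K(n)$, and hence $K(n)[G]$.
\end{proof}

\begin{prop}\label{prop:ends}
The group $G$ is $H\Q$-unipotent if and only if it is connected. It is $H\F_p$-unipotent if and only if $\pi_0(G)$ is a $p$-group.
\end{prop}

\begin{proof}
Let $k$ be $\Q$ or $\F_p$. The stated condition says that the augmentation ideal of the group ring $k[\pi_0G]$ is nilpotent. This ring is a quotient of $H_*(G;k)$, so the condition is necessary by Lemma~\ref{lem:nilpotent}. Conversely, $Hk[G]$ has a finite Postnikov tower whose layers are finite-dimensional representations of $\pi_0(G)$. Under the stated condition, each layer is an iterated extension of trivial representations. Compare \cite[Prop.~7.33, Rem.~7.34]{MNN17}.
\end{proof}

At the intermediate heights, we detect non-nilpotent elements using Eilenberg--MacLane spaces. Let $Q_1$ denote the Milnor primitive of degree $2p-1$.

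\begin{lemma}\label{lem:EM}
Let $n\in\{1,2\}$, let $f\colon G\to K(\Z,n+1)$ be a loop map, and let $x\in H^{n+1}(G;\F_p)$ be the pullback of the fundamental class $\iota$. Suppose that $x\neq0$ if $n=1$, and that $Q_1x\neq0$ if $n=2$. Then the augmentation ideal of $K(n)_*G$ is not nilpotent.
\end{lemma}

\begin{proof}
By Ravenel and Wilson \cite[Th.~12.1]{RW80}, the algebra $K(n)_*K(\Z,n+1)$ is a tensor product of algebras $K(n)_*[b]/(b^p-ub)$, where $u$ is a unit of $K(n)_*$. For $p=2$, see \cite[Appendix]{JW85}. These factors are \'etale, so the tensor product has no nonzero nilpotent elements. As $f_*$ is a ring map, it suffices to show that $f_*$ is nonzero on reduced $K(n)$-homology. By duality, it suffices to show that $f^*$ is nonzero on reduced $K(n)$-cohomology.

Put $d=2$ if $n=1$ and $d=2p+2$ if $n=2$. There is a class $y\in BP^d(K(\Z,n+1))$ whose image in mod $p$ cohomology is $\iota$ if $n=1$, and $Q_1\iota$ if $n=2$. For $n=1$ this is the complex orientation. For $n=2$ it is a special case of Tamanoi's computation \cite{Tam97}. Explicitly, the boundary map $H\Z_{(p)}\to\Sigma^{2p-1}BP\langle1\rangle$ lifts $Q_1$ up to a unit, and $BP^{2p+2}\to BP\langle1\rangle^{2p+2}$ is surjective on spaces \cite{Wil75}.

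The image of $f^*y$ in $K(n)^d(G)$ is represented in the Atiyah--Hirzebruch spectral sequence by the class $x$ or $Q_1x$ in $E_2^{d,0}$, which is nonzero by assumption. Every differential in this spectral sequence has length at least $2p^n-1>d$, so this class is not a boundary. Thus the image of $f^*y$ is nonzero.
\end{proof}

\subsection{Heights one and two}
We will need some classical facts about Lie groups.

\begin{rec}\label{rec:lie}
We refer to \cite{Bor61,MT91,Mim95} for the following. Let $G$ be compact and connected.
\begin{enumerate}
\item If $H^*(G;\Z)$ has no $p$-torsion, then $H^*(BG;\Z_{(p)})$ is polynomial on generators of even degree.
\item The group $G$ is homeomorphic to $G'\times T$, where $G'$ is the commutator subgroup and $T$ is a torus. Under this homeomorphism $G'\subset G$ is the first factor.
\item The simply connected simple groups with $p$-torsion in their cohomology are $\Spin(m)$ for $m\geq7$ and all five exceptional groups when $p=2$; $F_4,E_6,E_7,E_8$ when $p=3$; and $E_8$ when $p=5$. There are none for $p>5$.
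\item The standard inclusions $G_2\subset\Spin(7)\subset\Spin(m)$ and $G_2\subset F_4\subset E_6\subset E_7\subset E_8$ induce isomorphisms on $H^3(-;\Z)\cong\Z$.
\item Let $x_3$ be the mod $p$ reduction of a generator of $H^3$. Then $x_3^2\neq0$ in $H^*(G_2;\F_2)$, and $\beta P^1x_3\neq0$ in $H^*(F_4;\F_3)$ and in $H^*(E_8;\F_5)$.
\end{enumerate}
The classes in (5) equal $\pm Q_1x_3$. By (4), it follows that $Q_1x_3\neq0$ in all the cases listed in (3).
\end{rec}

\begin{prop}\label{prop:heights}
Let $G$ be a compact connected Lie group and let $p$ be a prime.
\begin{enumerate}
\item If $H^*(G;\Z)$ has no $p$-torsion, then $G$ is $K(n)$-unipotent for all $n$.
\item The group $G$ is $K(1)$-unipotent if and only if $\pi_1(G)$ has no $p$-torsion.
\item If $H^*(G;\Z)$ has $p$-torsion and $\pi_1(G)$ has none, then $G$ is not $K(2)$-unipotent.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Recollection~\ref{rec:lie}(1), Theorem~\ref{thm:MNN}(1) applies to $MU_{(p)}$; the spectral sequence degenerates because it is concentrated in even degrees. Thus $MU_{(p)}\otimes A_G=0$ by Proposition~\ref{prop:obstruction}. Since $K(n)\otimes MU_{(p)}\neq0$, we conclude by Corollary~\ref{cor:fields}.

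(2) Suppose that $\pi_1(G)$ has no $p$-torsion. A complement to its torsion subgroup defines a connected covering group $\widetilde G\to G$, of finite degree prime to $p$, with $\pi_1(\widetilde G)$ torsion-free. By Theorem~\ref{thm:MNN}(2), $\widetilde G$ is $KU$-unipotent. It is therefore $K(1)$-unipotent, by Proposition~\ref{prop:obstruction} and Corollary~\ref{cor:fields}. The deck transformations are translations in a connected group and act trivially on homology. Hence $\widetilde G\to G$ is a $p$-local homology equivalence, and $K(1)[\widetilde G]\to K(1)[G]$ is an equivalence of augmented $\e{1}$-rings. So $G$ is $K(1)$-unipotent.

Suppose instead that $\pi_1(G)$ has a direct summand $\Z/p^r$ with $r\geq1$. Projection to this summand, followed by the Bockstein, defines a map
\[ BG\longrightarrow K(\pi_1G,2)\longrightarrow K(\Z/p^r,2)\longrightarrow K(\Z,3). \]
Its loop map classifies a generator of the corresponding summand $\Z/p^r$ of $\mathrm{Ext}(\pi_1G,\Z)$. The latter is a direct summand of $H^2(G;\Z)$, so this class is nonzero mod $p$. By Lemmas~\ref{lem:nilpotent} and~\ref{lem:EM}, $G$ is not $K(1)$-unipotent.

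(3) By Recollection~\ref{rec:lie}(2), $\pi_1(G')$ has order prime to $p$. Hence the universal cover of $G'$ has the same $p$-local homology as $G'$, and one of its simple factors $G_1$ has $p$-torsion in its cohomology. The homomorphism $G_1\to G$ induces an injection of augmented rings $K(2)_*G_1\to K(2)_*G$, again by Recollection~\ref{rec:lie}(2). The generator of $H^3(G_1;\Z)$ is classified by the loop map of a generator of $H^4(BG_1;\Z)$, and $Q_1$ is nonzero on its reduction. By Lemma~\ref{lem:EM}, the augmentation ideal of $K(2)_*G_1$ is not nilpotent. The same is then true of $K(2)_*G$, and Lemma~\ref{lem:nilpotent} applies.
\end{proof}

\subsection{$\e{\infty}$-rings}
The preceding result says nothing about large heights at a torsion prime. The following theorem makes that information unnecessary.

\begin{thm}[{Hahn \cite{Hah16}; see also \cite{BSY22}, and \cite{MNN15} for $n=0$}]\label{thm:hahn}
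Let $R$ be an $\e{\infty}$-ring and let $0\leq n<\infty$. If $K(n)\otimes R=0$, then $K(m)\otimes R=0$ for all $n\leq m<\infty$.
\end{thm}

\begin{thm}\label{thm:adm}
Let $R$ be a nonzero $\e{\infty}$-ring. Then $R\otimes A_G=0$ if and only if $(G,R)$ is admissible.
\end{thm}

\begin{proof}
We compare admissibility with condition (3) of Corollary~\ref{cor:fields}.

Suppose first that $G$ is connected. The heights $0$ and $\infty$ impose no condition, by Proposition~\ref{prop:ends}. At a prime $p$ there are three cases, which we read off from Proposition~\ref{prop:heights}.
\begin{itemize}
\item If $H^*(G;\Z)$ has no $p$-torsion, then neither does $\pi_1(G)$, and no condition is imposed on either side.
\item If $H^*(G;\Z)$ has $p$-torsion and $\pi_1(G)$ has none, then $G$ is $K(1)$-unipotent and not $K(2)$-unipotent. So $K(2)\otimes R=0$ is necessary. It is sufficient by Theorem~\ref{thm:hahn}.
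\item If $\pi_1(G)$ has $p$-torsion, then $G$ is not $K(1)$-unipotent. So $K(1)\otimes R=0$ is necessary. By Theorem~\ref{thm:hahn} it is sufficient, and it implies $K(2)\otimes R=0$.
\end{itemize}
This is exactly Definition~\ref{def:adm}(1).

Now suppose that $G$ is disconnected and $R\otimes A_G=0$. Proposition~\ref{prop:ends} gives $H\Q\otimes R=0$. By Theorem~\ref{thm:hahn}, $K(n)\otimes R=0$ for all finite $n$ at all primes. As $R\neq0$, there is a prime $p$ with $H\F_p\otimes R\neq0$. By Proposition~\ref{prop:ends}, $\pi_0(G)$ is a $p$-group and $H\F_q\otimes R=0$ for all $q\neq p$. All Morava $K$-theories of $R[1/p]$ now vanish. Hence $R[1/p]=0$, that is, $p$ is nilpotent in $\pi_0R$.

Conversely, suppose that $p$ is nilpotent in $\pi_0R$. By Theorem~\ref{thm:hahn}, the only Morava $K$-theory that can be nonzero on $R$ is $H\F_p$. If $\pi_0(G)$ is a $p$-group, then $G$ is $H\F_p$-unipotent, so $R\otimes A_G=0$.
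\end{proof}

Together with Proposition~\ref{prop:obstruction}, this proves Theorem~\ref{thm:A} for complex-orientable rings.

\section{The Tate condition}

We now remove the orientability hypothesis. It is convenient to pass to genuine $G$-spectra, where the unit is compact.

\subsection{Modules over the Borel theory}
Let $R$ be an $\e{\infty}$-ring, and put $\Lambda=R^{BG}$. We regard $R$ as a $\Lambda$-algebra by restriction to the basepoint. Let $\D$ be the $\infty$-category of modules in genuine $G$-spectra over the Borel theory $F(EG_+,R)$. In this section, $M^G$ denotes the categorical fixed points of $M\in\D$, and $M^e$ denotes its underlying spectrum.

\begin{rec}\label{rec:genuine}
We use the following standard facts \cite{LMS86,GM95,MNN17}.
\begin{enumerate}
\item The unit $\one\in\D$ is compact and has endomorphism ring $\Lambda$. Thus the symmetric monoidal left adjoint $\Phi\colon\Mod(\Lambda)\to\D$ is fully faithful, and its right adjoint $M\mapsto M^G$ preserves colimits. We have
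\[ (\Phi(N)\otimes M)^G\simeq N\otimes_\Lambda M^G,\qquad \Phi(N)^e\simeq N\otimes_\Lambda R. \]
\item The forgetful functor $u\colon\D\to\C_G(R)$ is fully faithful on Borel-complete objects. These include all dualizable objects, since $\one$ is Borel-complete.
\item The object $\widetilde E=\widetilde EG\otimes\one$ is a commutative algebra, and $R^{tG}=\widetilde E^G$. An object $M$ is \emph{free} if $\widetilde E\otimes M=0$. A free object with $M^e=0$ is zero.
\item For free $M$, the Adams isomorphism gives $M^G\simeq(S^{\mathrm{ad}}\otimes uM)_{hG}$, where $\mathrm{ad}$ is the adjoint representation. The Wirthm\"uller isomorphism gives $(G_+\otimes\one)^G\simeq\Sigma^{\dim G}R$ as $\Lambda$-modules.
\end{enumerate}
\end{rec}

\begin{lemma}\label{lem:subgroups}
If $G$ satisfies the Tate condition for $R$, then so does every closed subgroup $H\leq G$.
\end{lemma}

\begin{proof}
Restriction to $H$ carries $EG$ to $EH$ and $\widetilde EG$ to $\widetilde EH$. It therefore induces a map of rings $R\otimes_{R^{BG}}R^{tG}\to R\otimes_{R^{BH}}R^{tH}$.
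\end{proof}

\begin{lemma}\label{lem:tate}
Let $Y\in\D$ be free and dualizable. Suppose that $uY\in\thick(R)$ in $\C_G(R)$, and that $R\in\thick(Y^e)$ in $\Mod(R)$. Then $R\otimes_\Lambda R^{tG}=0$.
\end{lemma}

\begin{proof}
By Recollection~\ref{rec:genuine}(2), $Y$ lies in $\thick(\one)$, so $Y\simeq\Phi(N)$ for a perfect $\Lambda$-module $N$. Since $Y$ is free, $N\otimes_\Lambda R^{tG}\simeq(Y\otimes\widetilde E)^G=0$. It follows that
\[ Y^e\otimes_R(R\otimes_\Lambda R^{tG})\simeq R\otimes_\Lambda N\otimes_\Lambda R^{tG}=0. \]
As $R\in\thick(Y^e)$, this proves the claim.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $R'=R\otimes MU$ and $Y=G_+\otimes\one\in\D$, so that $uY=R[G]$. By Corollary~\ref{cor:fields} and Theorem~\ref{thm:adm}, the pair $(G,R)$ is admissible if and only if $G$ is $R'$-unipotent.

Suppose that $G$ is $R$-unipotent. Then it is $R'$-unipotent, so $(G,R)$ is admissible. Since $R$ is a retract of $Y^e$, Lemma~\ref{lem:tate} applied to $Y$ gives the Tate condition.

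Conversely, assume admissibility and the Tate condition. The object $\Phi(R)\otimes\widetilde E$ is a commutative algebra whose $G$-fixed points are $R\otimes_\Lambda R^{tG}=0$. Its unit is therefore null, so it vanishes. This says that $\Phi(R)$ is free. Consider the cofiber sequence
\begin{equation}\label{eq:counit}
\Phi(Y^G)\longrightarrow Y\longrightarrow M,
\end{equation}
where the first map is the counit. Since $Y^G$ is a shift of $R$, the object $M$ is free. Since $\Phi$ is fully faithful, $M^G=0$. We will prove that $M=0$.

We first observe that $M^e$ is a ring spectrum. Indeed, $\Hom_\D(\Phi(Y^G),M)\simeq\Hom_\Lambda(Y^G,M^G)=0$, so \eqref{eq:counit} gives
\[ \End_\D(M)\simeq\Hom_\D(Y,M)\simeq M^e. \]

Next, we show that $M^e\otimes MU=0$. Let $Z=S^{\mathrm{ad}}\otimes uM\otimes MU$, an object of $\C_G(R')$. By the Adams isomorphism, $Z_{hG}\simeq M^G\otimes MU=0$. The objects $B\in\C_G(R')$ with $(B\otimes_{R'}Z)_{hG}=0$ thus form a thick subcategory containing $R'$. Because $G$ is $R'$-unipotent, this subcategory contains $R'[G]$. But $(R'[G]\otimes_{R'}Z)_{hG}$ is the underlying spectrum of $Z$, which is a shift of $M^e\otimes MU$.

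The nilpotence theorem now gives $M^e=0$, and so $M=0$ because $M$ is free. Hence $Y\simeq\Phi(Y^G)$. Since $Y$ is compact and $\Phi$ is fully faithful and preserves colimits, $Y^G$ is a compact $\Lambda$-module. Therefore $Y\in\thick(\one)$. Applying $u$ gives $R[G]\in\thick(R)$, as desired.
\end{proof}

\subsection{Virtually orientable rings}

\begin{definition}\label{def:virt}
An $\e{\infty}$-ring $R$ is \emph{virtually orientable} if there are an integer $N\geq1$ and a perfect $R$-module $P$ with $R\in\thick(P)$ such that, for every $m$,
\[ P\otimes S^{NV}\simeq\Sigma^{2Nm}P\quad\text{in }\C_{U(m)}(R). \]
Here $V=\mathbb{C}^m$ is the standard representation.
\end{definition}

This property passes to $\e{\infty}$-algebras over $R$, by base change. For a perfect module $P$, the condition $R\in\thick(P)$ is equivalent to conservativity of $P\otimes_R-$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
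By Theorem~\ref{thm:B}, it suffices to verify the Tate condition for virtually orientable $R$. Embed $G$ in some $U(m)$, and let $W$ be the restriction of $NV$. Let $Y=\Phi(\Lambda\otimes_RP)\otimes X_W$, where $X_W$ is now regarded as a genuine $G$-spectrum. Then $Y$ is free and dualizable. By Lemma~\ref{lem:stiefel}, $uY=P\otimes X_W$ lies in $\thick(P)\subset\thick(R)$. Moreover, $Y^e$ has $P$ as a retract. Thus Lemma~\ref{lem:tate} applies.
\end{proof}

\begin{example}\label{ex:sp}
A complex-orientable ring is virtually orientable with $P=R$ and $N=1$. As a real representation, $2V$ underlies the quaternionic representation $\mathbb{H}\otimes_{\mathbb{C}}V$. We may therefore take $P=R$ and $N=2$ whenever the unit of $R$ extends over $MSp$. This covers $MSp$, $MSU$, $MSpin$, $ko$ and $KO$.
\end{example}

\begin{example}\label{ex:tmf}
Suppose that $P$ is perfect, that $R\in\thick(P)$, and that $\pi_*\End_R(P)$ is even. Then we may take $N=1$. Indeed, the required equivalence is a class in the $\End_R(P)$-cohomology of the Thom space $MU(m)$ that restricts to the identity on the bottom cell. It exists because $MU(m)$ has only even cells.

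This applies to $\tmf$. For $p=2,3$, there is a nonzero finite complex $Y_p$ with even cells such that $\tmf_{(p)}\otimes Y_p$ has even homotopy groups \cite{Mat16}. We may choose $Y_p$ to be integral, by rescaling its attaching maps by $p$-local units. Put $P=\tmf\otimes Y_2\otimes Y_3$. Since $\pi_*\tmf[1/6]$ is even, $\pi_*\End_{\tmf}(P)$ is even at every prime. Finally, $Y_2\otimes Y_3$ has nonzero rational homology, so $\tmf\in\thick(P)$ by the thick subcategory theorem \cite{HS98}.
\end{example}

\begin{example}\label{ex:EO}
For a finite subgroup $\Gamma\leq\mathbb{G}_n$, the map $E_n^{h\Gamma}\to E_n$ is a faithful $\Gamma$-Galois extension \cite[\S3]{HMS17}. In particular, $E_n$ is a perfect and faithful $E_n^{h\Gamma}$-module. As $E_n$ is complex-orientable, $E_n^{h\Gamma}$ is virtually orientable with $P=E_n$ and $N=1$.
\end{example}

By Lemma~\ref{lem:subgroups}, the Tate condition holds for all compact Lie groups as soon as it holds for the unitary groups. We have not been able to reduce this further.

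\begin{question}\label{q:circle}
Does the Tate condition for $U(1)$ imply the Tate condition for every $U(m)$?
\end{question}

\section{Applications}

\subsection{$K$-theory, bordism and topological modular forms}

\begin{proof}[Proof of Corollary~\ref{cor:list}]
All the listed rings are virtually orientable by Examples~\ref{ex:sp} and~\ref{ex:tmf}. They are rationally nontrivial, so admissibility forces $G$ to be connected. It remains to recall their Morava $K$-theories.

At every prime, the four $K$-theory spectra are $K(2)$-acyclic and are not $K(1)$-acyclic. The rings in (2) are neither $K(1)$-acyclic nor $K(2)$-acyclic, at any prime. The same is true of $MSO$ and $MSpin$ at odd primes. At $2$, the spectrum $MSO$ is a sum of Eilenberg--MacLane spectra. Also at $2$, the spectrum $MSpin$ is a sum of Eilenberg--MacLane spectra and connective covers of $KO$, including $ko$ itself \cite{ABP67}. So it is $K(2)$-acyclic and is not $K(1)$-acyclic. Now apply Theorem~\ref{thm:A}.
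\end{proof}

We next prove the converse of the structure theorem for genuine equivariant $K$-theory. Write $\Sp_G$ for the $\infty$-category of genuine $G$-spectra.

\begin{cor}\label{cor:genuine}
Let $G$ be a compact Lie group, and let $K_G$ be either $KU_G$ or $KO_G$. The categorical fixed point functor
\[ \Mod_{\Sp_G}(K_G)\longrightarrow\Mod\big((K_G)^G\big) \]
is an equivalence if and only if $G$ is connected and $\pi_1(G)$ is torsion-free.
\end{cor}

\begin{proof}
The ``if'' direction is \cite[Th.~8.3, Th.~9.14]{MNN17}. Suppose that the functor is an equivalence. Then the compact object $G_+\otimes K_G$ lies in $\thick(K_G)$. The underlying spectrum with $G$-action of $K_G$ is $KU$ or $KO$ with the trivial action. Forgetting to spectra with $G$-action thus shows that $G$ is $KU$-unipotent or $KO$-unipotent, respectively. We conclude by Corollary~\ref{cor:list}.
\end{proof}

\subsection{Weak unipotence}

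\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
Put $R'=R\otimes MU$. If $G$ is weakly $R$-unipotent, then it is weakly $R'$-unipotent. By Proposition~\ref{prop:obstruction} it is $R'$-unipotent, so $(G,R)$ is admissible by Corollary~\ref{cor:fields} and Theorem~\ref{thm:adm}.

Conversely, suppose that $(G,R)$ is admissible and $R$ is $MU$-nilpotent. The $R$-module $R$ is a retract of $R\otimes R$. It therefore lies in the thick subcategory of $\Mod(R)$ generated by the modules $R'\otimes B$, for $B\in\Sp$. Hence $R[G]$ lies in the thick subcategory of $\C_G(R)$ generated by the objects $R'[G]\otimes B$. Since $G$ is $R'$-unipotent, $R'[G]\otimes B\in\thick(R'\otimes B)$. Every $R$-module with trivial action belongs to $\Loc(R)$, so $R[G]\in\Loc(R)$.

Finally, $E_n$-local spectra are $MU$-nilpotent by the theorem of Hopkins and Ravenel \cite[Ch.~8]{Rav92}.
\end{proof}

\subsection{Infinite stabilizer groups}
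For a closed subgroup $\Gamma\leq\mathbb{G}_n$, let $E_n^{h\Gamma}$ be the $K(n)$-local $\e{\infty}$-ring of Devinatz and Hopkins \cite{DH04}. Each element of $\Gamma$ acts on $E_n$ as an automorphism of $E_n^{h\Gamma}$-algebras. When $\Gamma$ is infinite, the formal group has no nonconstant invariant functions, and we will see that this rules out unipotence.

We need the following algebraic fact \cite[\S1.2]{Rin76}. Let $B$ be an object of an abelian category whose endomorphism ring is a field. Then the objects having a finite filtration with all quotients isomorphic to $B$ form a subcategory closed under kernels, cokernels and extensions.

\begin{prop}\label{prop:infinite}
If $\Gamma$ is infinite and $R=E_n^{h\Gamma}$, then $U(1)$ is not $R$-unipotent.
\end{prop}

\begin{proof}
Write $E=E_n$ and $\kappa=\F_{p^n}$, and let $\mathfrak m\subset E_0$ be the maximal ideal. The automorphism group $\mathbb{S}_n\leq\mathbb{G}_n$ of the formal group over $\kappa$ has an open torsion-free pro-$p$ subgroup. As $\Gamma$ is infinite, it contains an element $\gamma\neq1$ of this subgroup.

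Let $\mathcal A$ be the abelian category of modules over $E^0(BU(1))\cong E_0[[x]]$ equipped with a $\gamma$-semilinear automorphism. Choose a finite $p$-local spectrum $V$ of type $n$. We obtain a homological functor
\[ H\colon\C_{U(1)}(R)\longrightarrow\mathcal A,\qquad H(Z)=\pi_0\big((Z\otimes_RE\otimes V)^{hU(1)}\big). \]

Consider $B=E_0[[x]]/\mathfrak m=\kappa[[x]]\in\mathcal A$. This is the ring of functions on the Honda formal group, on which $\gamma$ acts as a continuous $\kappa$-algebra automorphism of infinite order. We claim that $\End_{\mathcal A}(B)=B^\gamma$ equals $\kappa$. Otherwise $\gamma$ would fix a nonzero $f\in x\kappa[[x]]$. It would then be an automorphism of the finite field extension $\kappa((x))/\kappa((f))$, and so have finite order. This proves the claim.

Let $\mathcal W\subset\mathcal A$ consist of the finite iterated extensions of $B$. By the fact recalled above, $\mathcal W$ is closed under kernels, cokernels and extensions. Hence
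\[ \mathcal T=\{Z\in\C_{U(1)}(R): H(\Sigma^iZ)\in\mathcal W\text{ for all }i\in\Z\} \]
is a thick subcategory.

We check that $R\in\mathcal T$. We have $H(\Sigma^{-i}R)\cong E_0[[x]]\otimes_{E_0}E_iV$. The module $E_iV$ is finite, and $\mathbb{G}_n$ acts on it continuously. So $\gamma$ acts on each $\kappa$-vector space $\mathfrak m^jE_iV/\mathfrak m^{j+1}E_iV$ linearly and with $p$-power order, hence unipotently. Thus $E_iV$ has a finite $\gamma$-stable filtration whose quotients are $\kappa$ with the trivial action. Tensoring with the flat $E_0$-module $E_0[[x]]$ shows that $H(\Sigma^{-i}R)\in\mathcal W$.

On the other hand, let $Z=R^{U(1)}$ be the coinduced object, which is a shift of $R[U(1)]$. Then $H(\Sigma^{-i}Z)\cong E_iV$, with $x$ acting as zero. This group is nonzero for some $i$, while $x$ acts injectively on every object of $\mathcal W$. Therefore $Z\notin\mathcal T$, and so $R[U(1)]\notin\thick(R)$.
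\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
If $\Gamma$ is finite, we apply Example~\ref{ex:EO} and Theorem~\ref{thm:A}. Suppose that $\Gamma$ is infinite and that some $G\neq1$ is $R$-unipotent. By Theorem~\ref{thm:B}, $(G,R)$ is admissible and satisfies the Tate condition. No prime is nilpotent in $\pi_0R$, since $R$ maps to $E_n$. So $G$ is connected and contains a circle. By Lemma~\ref{lem:subgroups}, the Tate condition holds for $U(1)$. The pair $(U(1),R)$ is admissible, so Theorem~\ref{thm:B} shows that $U(1)$ is $R$-unipotent. This contradicts Proposition~\ref{prop:infinite}.
\end{proof}

\begin{remark}
Neither of the two conditions in Theorem~\ref{thm:B} implies the other. The pair $(SO(3),KU)$ satisfies the Tate condition and is not admissible. The pair $(U(1),L_{K(n)}S^0)$ is admissible and fails the Tate condition for every $n\geq1$, since $L_{K(n)}S^0\simeq E_n^{h\mathbb{G}_n}$.
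\end{remark}

\end{document}
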